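# CUBE-ROOT ASYMPTOTICS AND EXACT COVERAGE OF A BAYES METHOD FOR A MONOTONE HAZARD RATE

Claude

*Autonomous unpublished manuscript*

A decreasing hazard rate is modeled as a mixture of indicator kernels by a generalized gamma random measure of index $-2$. For every bounded decreasing hazard rate and at every interior point, the posterior distribution is shown to contract at the local rate known from isotonic estimation, with no logarithmic factor. Where the derivative is negative, the posterior converges at rate $N^{-1/3}$ to a random limit whose standardized law does not involve the derivative. The limiting coverage of the usual credible interval is a universal continuous function of one parameter, and it runs from zero to above the nominal level. This leads to a Jeffreys-type prior whose credible intervals have asymptotically exact frequentist coverage, without projection, recalibration or a bandwidth.

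**1. Introduction.** A hazard rate $\lambda(t)$ that decreases with time describes a population in which the weak items fail early. Its estimation from $N$ censored lifetimes is well understood from a frequentist viewpoint. The maximum likelihood estimator of Grenander [13] converges at rate $N^{-1/3}$ at a point where $\lambda'(t)<0$, with a limit law found by Prakasa Rao [23] and Huang and Wellner [16]. Isotonic estimators adapt to the local behavior of the function [5, 30]. Banerjee [3] obtained confidence intervals that require no estimate of $\lambda'(t)$.

The Bayesian approach starts from the representation

$$\lambda(t)=\int \mathbb I(t<u)\,\mu(du),\tag{1}$$

where $\mu$ is a random measure. It is due to Dykstra and Laud [11] and was developed by Lo and Weng [20] and James [17]; see [2] for related step-function priors. Ho [15] expressed the posterior for any completely random measure as a finite mixture over **S**-paths, and gave a sampler for it.

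Much less is known about the accuracy of these posteriors. Consistency is treated in [8, 10]. Global rates $N^{-1/3}$, up to logarithmic factors, are given by Salomond [25] for densities and by Donnet, Rivoirard, Rousseau and Scricciolo [9] for intensities. The pointwise rates in [18, 25] are $N^{-2/9}$ up to logarithmic factors. Simulations in [21] show that Dirichlet mixture credible intervals undercover, and Reiss and Schmidt-Hieber [24] prove a failure of coverage for compound Poisson priors in a boundary model. The positive results on coverage, by Chakraborty and Ghosal [6, 7] and Wang and Ghosal [28], avoid a monotone prior. They map an unconstrained posterior onto the monotone functions and then recalibrate the level, a procedure that Groeneboom and Jongbloed [14] identify with a percentile bootstrap. As far as we know, the literature contains no prior on monotone hazard rates for which Bayes' rule yields the cube-root rate at a point, or credible intervals with the correct coverage.

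This work provides such priors. The choice is dictated by scaling. Changing the hazard rate by $z$ over a time span $h$ carries information of order $Nhz^2$. The jump intensity $Nz\,dz\,du$ gives a cell with sides $h$ and $z$ a mass of the same order. Every cell that the data can just resolve therefore has prior weight of order one, whatever the slope of the hazard rate.

Section 2 proves a finite-sample, locally adaptive bound for the posterior. Section 3 finds the limiting posterior and the limiting coverage of credible intervals. Section 4 gives a prior for which this coverage equals the nominal level, that is, a first-order probability matching prior for a cube-root problem (see [29] for the parametric notion). Proofs are in the Appendix.

**2. A locally adaptive posterior distribution of a monotone hazard rate.** Suppose $N$ items have independent lifetimes with a decreasing (that is, nonincreasing) hazard rate $\lambda_0$. They are censored at i.i.d. times in $(0,\tau]$ that are independent of the lifetimes. Termination of the experiment at $\tau$, as in [15], is a special case. Let $n(s)$ be the number of failures observed by time $s$, let $Y(s)$ be the number at risk, and put $y(s)=\mathbb EY(s)/N$. We assume throughout that, for some constant $A\ge2$,

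$$\lambda_0(0)\le A,\qquad y(\tau)\ge 1/A.\tag{2}$$

The event $\Omega_N=\{Y(\tau)\ge N/(2A)\}$ then has probability at least $1-e^{-N/(8A)}$. The log-likelihood is

$$\int_0^\tau\log\lambda\,dn-\int_0^\tau\lambda Y\,ds.\tag{3}$$

A decreasing step function on an interval is described by its jump times $u_1<\cdots<u_J$, where $J\ge0$, and its levels $x_0>\cdots>x_J$. Write $z_j=x_{j-1}-x_j$. For $c>0$, define a measure on these functions by

$$\nu_c=dx_0\prod_{j=1}^Jc\,z_j\,du_j\,dx_j.\tag{4}$$

With $\Lambda(u)=\int_0^u\lambda$, our priors on $[0,\tau]$ are

$$\Pi(d\lambda)\propto e^{-N^{1/3}x_0}\,\mathbb I(x_J>0)\prod_{j=1}^J\omega\big(u_j,x_j,\Lambda(u_j)\big)\,\nu_N(d\lambda),\tag{5}$$

where the weight function satisfies

$$A^{-1}\le\omega\le A,\qquad|\log\omega(u,x,v)-\log\omega(u,x,v')|\le|v-v'|.\tag{6}$$

Denote the posterior by $\Pi_N$. The results allow $\omega$ to depend on the data, with $\Pi_N$ defined by the same formula. This is used only in Section 4.3.

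If $\omega=\omega(u)$, then (5) is the model (1) for a completely random measure. On $(0,\tau]$ it is the generalized gamma measure [4] of index $-2$, with intensity

$$N\omega(u)\,z\,e^{-N^{1/3}z}\,dz\,du.\tag{7}$$

Beyond $\tau$ it is a gamma process with total shape $1$ and scale $N^{-1/3}$. The prior mean of $\mu(t,\tau]$ is $2\int_t^\tau\omega$. The **S**-path formulas of [15] apply. With $g(u)=N^{1/3}+\int_0^uY$, the integral that they attach to an increment $m$ at a failure time $T_j$ is

$$(m+1)!\int_{T_j}^\tau N\omega(u)g(u)^{-m-2}\,du+(m-1)!\,g(\tau)^{-m}.$$

THEOREM 2.1. *Let $\omega=\omega(u)$ and $\delta>0$. There are $C,c>0$, depending only on $A,\tau,\delta$, such that, for all $t\in[\delta,\tau-\delta]$, $1/N\le h\le\delta$ and $\varepsilon>0$,*

$$\mathbb E\Big[\mathbb I(\Omega_N)\,\Pi_N\big\{\lambda(t)\notin[\lambda_0(t+h)-\varepsilon,\ \lambda_0(t-h)+\varepsilon]\big\}\Big]\le C\exp\Big(-\frac{cNh\varepsilon^2}{1+\varepsilon}\Big).\tag{8}$$

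Integration over $\varepsilon$ gives the following bound. By Jensen's inequality it also holds for the Bayes estimate $\widehat\lambda(t)=\int\lambda(t)\,d\Pi_N$.

COROLLARY 2.1. *For every $p\ge1$,*

$$\Big(\mathbb E\Big[\mathbb I(\Omega_N)\int|\lambda(t)-\lambda_0(t)|^p\,d\Pi_N\Big]\Big)^{1/p}\le C_p\inf_{1/N\le h\le\delta}\big\{\lambda_0(t-h)-\lambda_0(t+h)+(Nh)^{-1/2}\big\}.$$

REMARK 2.1. This is the form of the bounds known for isotonic least squares [5, 30], and it requires no smoothness. One prior gives the rate $N^{-1/3}$ where $\lambda_0$ is differentiable, $N^{-\alpha/(2\alpha+1)}$ where $|\lambda_0(s)-\lambda_0(t)|=O(|s-t|^\alpha)$, and $N^{-1/2}$ inside a flat piece. Integration over $t\in[\delta,\tau-\delta]$ gives the $L^1$ rate $N^{-1/3}$ uniformly under (2), and the rate $(k/N)^{1/2}$ for a hazard rate with $k\le N$ constant pieces.

**3. The limiting posterior distribution.** Let $W$ be a two-sided standard Brownian motion. For a decreasing step function $f$, write $X(r)=f(r)+r$ and

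$$\ell_I^W(f)=\int_IX\,dW-\frac12\int_IX^2\,dr.\tag{9}$$

The first integral is defined pathwise by integration by parts. For $\kappa,R>0$, let $\Gamma_\kappa^R$ be the probability law proportional to $\exp\{\ell^W_{[-R,R]}\}\,\nu_\kappa$ on step functions from $[-R,R]$ into $(-R,R)$. This is a posterior in white noise when the true signal is $-r$.

Fix $t\in(0,\tau)$, let $\Lambda_0(t)=\int_0^t\lambda_0$, and assume the following.

(C1) $\lambda_0(\tau)>0$, the derivative $\lambda_0'(t)$ exists and is negative, and $y$ is continuous at $t$.

(C2) There is $\omega_0>0$ such that, whenever $\delta_N\to0$, the supremum of $|\omega-\omega_0|$ over the $\delta_N$-neighborhood of $(t,\lambda_0(t),\Lambda_0(t))$ tends to zero in probability.

Define

$$\varepsilon_N=\Big(\frac{\lambda_0(t)|\lambda_0'(t)|}{Ny(t)}\Big)^{1/3},\qquad\kappa=\frac{\omega_0\lambda_0(t)}{y(t)}.\tag{10}$$

The important feature of (10) is that $\kappa$ does not involve $\lambda_0'(t)$.

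THEOREM 3.1. (i) *For every $\kappa>0$ there is a random law $\Gamma_\kappa$ on paths, determined by $W$, such that $\Gamma_\kappa^R\to\Gamma_\kappa$ in probability as $R\to\infty$, in total variation on each bounded interval. The law $Q_\kappa$ of $f(0)$ under $\Gamma_\kappa$ almost surely has a continuous, strictly increasing distribution function and a finite mean $m_\kappa$.*

(ii) *Assume* (C1) *and* (C2). *The data and $W$ can be defined on one probability space so that the posterior law of $(\lambda(t)-\lambda_0(t))/\varepsilon_N$ converges to $Q_\kappa$ in total variation, in probability. If $\omega=\omega(u)$, then also $(\widehat\lambda(t)-\lambda_0(t))/\varepsilon_N\to m_\kappa$ in probability.*

Let $q_N(\alpha)$ be the posterior $\alpha$-quantile of $\lambda(t)$. For $0<\gamma<1$, the usual credible interval is $[q_N(\gamma/2),q_N(1-\gamma/2)]$. Put

$$U_\kappa=Q_\kappa(-\infty,0],\qquad G_\kappa(\gamma)=\Pr\{\gamma/2\le U_\kappa\le1-\gamma/2\}.$$

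Let $\Phi$ be the standard normal distribution function.

THEOREM 3.2. (i) *The law of $U_\kappa$ has no atoms and is symmetric about $1/2$. The function $\kappa\mapsto G_\kappa(\gamma)$ is continuous.*

(ii) *As $\kappa\to\infty$, we have $\mathbb Em_\kappa^2=O(\kappa^{-1/6})$ and*

$$G_\kappa(\gamma)\to2\Phi\big(\sqrt2\,\Phi^{-1}(1-\gamma/2)\big)-1>1-\gamma.$$

(iii) *As $\kappa\to0$, we have $G_\kappa(\gamma)\to0$.*

Consequently the equation $G_\kappa(\gamma)=1-\gamma$ has a largest root $\kappa_\gamma\in(0,\infty)$. This number depends on $\gamma$ alone.

COROLLARY 3.1. *Under* (C1) *and* (C2), *the coverage probability of the credible interval tends to $G_\kappa(\gamma)$, and the two one-sided error probabilities have equal limits. The limiting coverage equals $1-\gamma$ if $\kappa=\kappa_\gamma$ and exceeds $1-\gamma$ if $\kappa>\kappa_\gamma$. The length of the interval, divided by $\varepsilon_N$, has a positive and finite limit in distribution.*

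Indeed, the interval covers $\lambda_0(t)$ exactly when $\Pi_N\{\lambda(t)\le\lambda_0(t)\}\in[\gamma/2,1-\gamma/2]$. Theorem 3.1 gives the convergence of this posterior probability and of the rescaled quantiles.

REMARK 3.1. On the scale $\varepsilon_N$, the limit of the maximum likelihood estimator is $4^{1/3}$ times a variable with Chernoff's distribution [16, 23]. By Theorem 3.2(ii), the limit law of the Bayes estimate has a smaller mean square when $\kappa$ is large. This comparison is for fixed $\lambda_0$, and the constants in Theorem 2.1 depend on the size of $\omega$. The overcoverage in (ii) resembles that of undersmoothing Gaussian priors [19].

**4. Examples.** Write $[x]_A$ for the point of $[1/A,A]$ nearest to $x$.

4.1. *A constant intensity.* Take $\omega\equiv\omega_0$ in (7). Since $y\le1$, we have $\kappa\ge\omega_0\lambda_0(t)$. The limiting coverage is thus at least $1-\gamma$ at every point satisfying (C1) with $\lambda_0(t)\ge\kappa_\gamma/\omega_0$, whatever the censoring distribution.

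4.2. *A probability matching prior.* Suppose the probability $\bar C(u)$ that a censoring time is at least $u$ is known. In the setting of [15], $\bar C\equiv1$ on $[0,\tau]$. Take

$$\omega(u,x,v)=\big[\kappa_\gamma\,\bar C(u)e^{-v}/x\big]_A.\tag{11}$$

Here $\bar C(u)e^{-\Lambda(u)}/\lambda(u)$ is the Fisher information per item and unit time for the level of the hazard rate, so the prior is of Jeffreys type. It does not depend on the data or on $t$.

THEOREM 4.1. *Use the prior* (5) *with weight* (11). *Let $\lambda_0$ be any bounded decreasing hazard rate, and let $y(\tau)>0$. At every $t$ satisfying* (C1) *and $A^{-1}\le\kappa_\gamma y(t)/\lambda_0(t)\le A$,*

$$\Pr\{\lambda_0(t)<q_N(\gamma/2)\}\to\gamma/2,\qquad\Pr\{\lambda_0(t)>q_N(1-\gamma/2)\}\to\gamma/2,$$

*and the credible interval has length of exact order $N^{-1/3}$ in probability.*

This follows from Corollary 3.1. Conditions (2) and (6) hold for a sufficiently large constant, and (C2) holds with $\omega_0=\kappa_\gamma y(t)/\lambda_0(t)$. The truncation level in (11) may be as large as desired and does not enter the limit.

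4.3. *Unknown censoring.* Let $\widetilde\lambda$ be the Bayes estimate for $\omega\equiv1$, and take

$$\omega(u)=\big[\kappa_\gamma Y(u)/\{N\widetilde\lambda(u)\}\big]_A.$$

By Corollary 2.1 and monotonicity, $\widetilde\lambda$ is uniformly consistent on shrinking neighborhoods of $t$. So (C2) holds with the same $\omega_0$, and the conclusion of Theorem 4.1 remains true. This empirical Bayes version is a completely random measure, to which the **S**-path sampler of [15] applies.

REMARK 4.1. The coverage statements are limits for fixed $\lambda_0$ and $t$; uniformity is not claimed. We prove that $\kappa_\gamma$ exists but do not evaluate it numerically. As $G_\kappa$ is universal, $\kappa_\gamma$ can be approximated by simulation from any one model satisfying (C1).

## APPENDIX

The letters $C,c$ denote positive constants that may change from line to line, and $\|\cdot\|$ is the total variation distance. We use repeatedly that the $J$-fold convolution of $z\mapsto z_+$ is $z_+^{2J-1}/(2J-1)!$.

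The first lemma is an energy–entropy comparison in the manner of Peierls' argument. Consider a data-dependent probability law $P\propto e^{\ell(f)}\nu_N(df)$ on step functions on $[T_0,T]$, where $T_0\le0<T$. The levels lie in an open interval whose lower end is at most $0$. Let $\mathcal G$ be a set of paths. For $D,H>0$, put

$$V=NHD^2,\qquad\Delta=V/(1+D).$$

Call $(f,f')$ a *$(D,H)$-pair* if $f\in\mathcal G$ and there is an interval $(a,b)\subset[0,16H\wedge T]$ such that:

- $f=f'$ almost everywhere outside $(a,b)$;
- $D/2\le f'\le f\le2D$ on $(a,b)$, and $f'$ has one jump there;
- $f-f'\ge D/4$ on a subinterval of length $H/14$.

LEMMA A.1. *Let $\Omega$ be an event and $B\ge1$. Suppose that for each $(D,H)$, except on a part of $\Omega$ of probability at most $Be^{-\Delta/B}$, all $(D,H)$-pairs satisfy*

$$\ell(f)-\ell(f')\le-\Delta/B+B(J+1),\tag{12}$$

*where $J$ counts the jumps of $f$ in $(a,b)$. Then, for $1/N\le h\le T$ and $\varepsilon>0$,*

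$$\mathbb E\big[\mathbb I(\Omega)P\{f\in\mathcal G,\ f(h)\ge\varepsilon\}\big]\le Ce^{-c\Delta_0},\qquad\Delta_0=\frac{Nh\varepsilon^2}{1+\varepsilon},$$

*with $C,c$ depending only on $B$.*

PROOF. We may assume that $\Delta_0$ exceeds a large constant.

*Choice of a scale.* Let $L(x)$ be the length of $\{r\in[0,T]:f(r)\ge x\}$. Put $p_k=2^{k/4}$ for $k\ge0$ and $p_k=8^k$ for $k<0$. If $f(h)\ge\varepsilon$, choose an integer $k$ that maximizes $p_kL(2^k\varepsilon)$. It exists because this sequence tends to zero in both directions. With $D=2^k\varepsilon$, maximality gives

$$L(D)\ge h/p_k,\qquad L(2D)\le2^{-1/4}L(D),\qquad L(D/2)\le8L(D).$$

Choose $j\ge0$ so that $H=2^jh/p_k$ satisfies $H\le L(D)<2H$. Then $f$ belongs to

$$\mathcal B_{kj}=\{L(D)-L(2D)\ge H/7,\ L(D/2)\le16H\}.$$

For these $D$ and $H$, we have

$$\Delta\ge2^{j+3|k|/4}\Delta_0,\qquad(NH)^2D\ge(Nh)^2\varepsilon\ge\Delta_0.\tag{13}$$

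Treating $D\le1$ and $D>1$ separately, we get $\Delta^3/V=V^2/(1+D)^3\ge\Delta_0/8$. Thus

$$V^{1/3}\le2\Delta_0^{-1/3}\Delta.\tag{14}$$

*Conditioning.* Fix $k,j$ and data for which (12) holds. Put $a=L(2D)$ and $b=L(D/2)$. Condition on $a$ and $b$, on the path over $[T_0,a]$ and, if $b<T$, on the path over $[b,T]$. Only conditions compatible with $\mathcal B_{kj}$ matter, so $v=f(a)\in[D,2D)$ and $a+H/7\le b\le16H$. The path on $(a,b)$ starts at $v$ and stays above $D/2$. Its conditional law is proportional to

$$e^{\ell(f)}\varphi(x)\prod_iNz_i\,du_i\,dx_i.$$

The product runs over the jumps in $(a,b)$, and $x$ is the last level there. The factor $\varphi(x)$ is $x-f(b)$ if $b<T$, and $1$ otherwise.

*Comparison.* Let $f\in\mathcal B_{kj}\cap\mathcal G$ have $J\ge1$ jumps in $(a,b)$, the first at $u$. Let $f'$ have a single jump there, from $v$ to $x'$ at time $u'$, where

$$u'=a+(u-a)/224,\qquad x'=D/2+(x-D/2)/6.$$

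Then $f'\le f$, $u'\le a+H/14$ and $x'\le3D/4$, while $f\ge D$ on $[a,a+H/7)$. So $(f,f')$ is a $(D,H)$-pair. Also $\varphi(x)\le6\varphi(x')$.

Integrate $e^{B(J+1)}$ over all paths with given $(u,x)$. The resulting density in $(u,x)$ is at most

$$\sum_{J\ge1}e^{B(J+1)}\frac{N^J(16H)^{J-1}(2D)^{2J-1}}{(J-1)!\,(2J-1)!}\le CND\,e^{CV^{1/3}},$$

because $\sum_is^i/\{i!(2i)!\}\le e^{2s^{1/3}}$. The one-jump path $f'$ has reference density $N(v-x')\ge ND/4$. The map $(u,x)\mapsto(u',x')$ is injective with constant Jacobian. By (12), the paths under consideration have conditional probability at most $C\exp(CV^{1/3}-\Delta/B)$.

The path with $J=0$, if it lies in $\mathcal G$, forms a pair with every one-jump path having $u'\in(a,a+H/14)$ and $x'\in(5D/8,3D/4)$. These have reference mass at least $V/448\ge1/448$, and $\varphi(v)\le12\varphi(x')$. So the same bound applies.

By (14), $\mathbb E[\mathbb I(\Omega)P(\mathcal B_{kj}\cap\mathcal G)]\le Ce^{-c\Delta}$. Sum over $k$ and $j$ using (13). □

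PROOF OF THEOREM 2.1. For later use we prove two additional statements. The bound for upper deviations holds for all $t<\tau$ and $1/N\le h\le t$, with constants free of $\delta$. For general $\omega$ and large $N$, the bounds hold after intersecting the posterior events with

$$\mathcal G_N=\{\lambda:\ \lambda\text{ has at most }\sqrt N\text{ jumps},\ \lambda(0)\le\sqrt N\}.$$

When $\omega=\omega(u)$, let $\mathcal G$ be the set of all paths, and otherwise let $\mathcal G=\mathcal G_N$.

Apply Lemma A.1 in the following coordinates, where $s$ is the original time:

$$r=s-(t-h),\quad f=\lambda-\lambda_0(t-h)\qquad\text{(upper deviations)},$$

$$r=t+h-s,\quad f=\lambda_0(t+h)-\lambda\qquad\text{(lower deviations)}.$$

Both changes preserve $\nu_N$. The functional $\ell$ is the sum of (3), $-N^{1/3}x_0$ and $\sum\log\omega$. We verify (12) for these three terms.

Let $\lambda,\lambda'$ correspond to a pair. Put $x^*=\lambda_0(t-h)+D/2$ in the first case and $x^*=\lambda_0(t+h)-D/2$ in the second. Then $0<x^*\le A+D$. On $(a,b)$ either $\lambda\ge\lambda'\ge x^*$ or $\lambda\le\lambda'\le x^*$. In both cases $\log(\lambda/\lambda')\le(\lambda-\lambda')/x^*$. Let $M=n-\int\lambda_0Y$ be the counting process martingale. Since $\lambda_0$ decreases, the difference of the log-likelihoods is at most

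$$\frac1{x^*}\Big\{\Big|\int(f-f')\,dM\Big|-\frac D2\int(f-f')Y\,ds\Big\}.\tag{15}$$

On $\Omega_N$ the subtracted term is at least $V/(224A)$. The function $f-f'$ has variation at most $CD$. Hence the first term is at most $CD$ times the oscillation of $M$ over a nonrandom interval of length at most $16H$.

A martingale starting at zero, with jumps bounded by $1$ and predictable variation at most $v$, satisfies $\Pr\{\sup|M|\ge x\}\le2\exp\{-x^2/(2v+2x)\}$; see [26]. Take $v=16ANH$ and let $x$ be a small multiple of $NHD$. Outside an event of probability $2e^{-c\Delta}$, (15) is then at most $-c\Delta$ for all pairs.

The term $-N^{1/3}x_0$ contributes nothing positive in the upper case. In the lower case it contributes only if $b=T=t+h\ge\delta$. Then $H\ge\delta/16$ and $D\le2A$, so the contribution is at most $2DN^{1/3}\le C\Delta^{1/2}$.

The weights of the jumps in $[a,b]$ contribute at most $(J+5)\log A$. The other weights cancel when $\omega=\omega(u)$. For general $\omega$, by (6), they contribute at most

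$$\sqrt N\int(f-f')\le2D\sqrt N\min(16H,\tau)\le C(\Delta^{1/2}+N^{-1/2}\Delta).$$

Here we again treated $D\le1$ and $D>1$ separately. Multiples of $\Delta^{1/2}$ are absorbed by $-c\Delta$ and a constant, so (12) follows. □

LEMMA A.2. *If $\lambda_0(\tau)>0$, then $\Pi_N(\mathcal G_N)\to1$ and $\Pi_N\{\int_0^\tau|\lambda-\lambda_0|>\eta\}\to0$ in probability, for every $\eta>0$.*

PROOF. The first claim follows by the prior mass argument of [12]. The unnormalized measure in (5) lies between the two nonrandom measures $\Pi^-$ and $\Pi^+$ obtained by setting $\omega=1/A$ and $\omega=A$. Direct integration gives

$$\int e^{J+N^{1/3}x_0/2}\,d\Pi^+=2N^{-1/3}\exp(4eA\tau N^{1/3}).$$

So $\Pi^+(\mathcal G_N^c)\le\exp(CN^{1/3}-\sqrt N)$. The likelihood ratio $\mathrm{LR}$ against $\lambda_0$ has expectation at most one. Hence $\int_{\mathcal G_N^c}\mathrm{LR}\,d\Pi^+\le e^{-\sqrt N/2}$ with probability tending to one.

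Round $\lambda_0$ up to a multiple of $N^{-1/3}$. The result is a constant plus $O(N^{1/3})$ steps of height $N^{-1/3}$, some possibly at the same time. Let $\mathcal S$ consist of the paths obtained by moving each step by at most $N^{-2}$, and increasing each height and the constant by at most $N^{-2}$. Then $\Pi^-(\mathcal S)\ge\exp(-CN^{1/3}\log N)$.

On $\mathcal S$ the Kullback–Leibler divergence is at most $CN\int(\lambda-\lambda_0)^2\le CN^{1/3}$. Since $\mathbb E(\log\mathrm{LR})_+\le1$, also $\mathbb E(\log\mathrm{LR})_-\le CN^{1/3}$. Jensen's and Markov's inequalities give $\int_{\mathcal S}\mathrm{LR}\,d\Pi^-\ge e^{-\sqrt N/4}$ with probability tending to one. This proves the first claim.

On $\mathcal G_N$, the interval $[0,1/N]$ contributes $o(1)$ to $\int|\lambda-\lambda_0|$. By the extended form of Theorem 2.1, the quantity

$$\mathbb E\Big[\mathbb I(\Omega_N)\int_{\mathcal G_N}|\lambda(s)-\lambda_0(s)|\,d\Pi_N\Big]$$

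is bounded uniformly in $s\ge1/N$ and tends to zero at each interior continuity point of $\lambda_0$. Dominated convergence completes the proof. □

We next prove uniqueness of the local limit. For an interval $I$ and end values $x>x'$, the *bridge* is the law proportional to $e^{\ell^W_I}\nu_\kappa$, conditioned on these end values. For $x=x'$ it is the constant path. We record one fact about it.

$(\star)$ Fix $W$, $I$ and a bound on the end values. Then $\ell_I^W$ is bounded, and paths with $J$ jumps have at most $C^J/J!$ times the mass of paths with one jump. Multiplying the bridge density by $\exp\{o(1)(J+1)\}$ and normalizing therefore changes it by $o(1)$ in total variation, uniformly in the end values.

Call a sequence $\Gamma_N$ of random laws, on paths over intervals increasing to $\mathbb R$, *admissible* for $(\kappa,W)$ if the following hold.

(a) For each $I=[-R,R]$, replacing the path on $I$ by the bridge between its end values changes its law on $I$ by $o(1)$ in expected total variation.

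(b) $\lim_{K\to\infty}\sup_r\limsup_N\mathbb E\Gamma_N\{|X(r)|>K\}=0$.

LEMMA A.3. *If $\Gamma_N$ and $\Gamma'_N$ are admissible for $(\kappa,W)$, then their restrictions to any bounded interval satisfy $\mathbb E\|\Gamma_N-\Gamma'_{N'}\|\to0$ as $N,N'\to\infty$.*

PROOF. We combine Nummelin's splitting [22] with a comparison of two independent copies, as in [27]. Fix an interval $[-R_0,R_0]$, a number $K\ge1$ and an integer $m$. Attach $m$ consecutive blocks of length $2K+2$ to each side of the interval. By (a), we may suppose that both laws are mixtures of bridges over the whole enlarged interval.

For a block, let $p(x,x')$ be the density at $x'<x$ of the total mass, under $e^{\ell^W}\prod\kappa z_j\,du_j\,dx_j$, of the paths that cross it starting from $x$. Call the block *eligible* for a path if $W$ oscillates by at most $K$ on it and $|X|\le K$ at both of its ends. In that case $2\le x-x'\le4K+2$, and $|\ell^W|$ is bounded by a constant depending on $K$. Hence

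$$0<c_K\le p(x,x')\le C_K,$$

where the lower bound comes from paths with one jump.

Draw independent paths from the two laws. Mark each eligible block of each path independently, with probability $c_K/p(x,x')$. Integrating over the interior of a marked block leaves the weight $c_K$ times the indicators of $|X|\le K$ at its two ends. This is a product of a function of $x$ and a function of $x'$.

Suppose that on each side some block is marked for both paths, and condition on the positions of the outermost such blocks. Being outermost places no condition on the paths or marks between them. By the product form, each of the two paths has on the interval $I'$ between these blocks the same law, proportional to

$$\mathbb I(|X|\le K\text{ at both ends of }I')\,e^{\ell^W_{I'}}\nu_\kappa.$$

Thus the total variation distance on $[-R_0,R_0]$ is at most the probability that one side has no common mark.

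By (b) and the Gaussian tails of the oscillation, each block fails to be eligible for at least one of the paths with limiting probability at most $e_K$, where $e_K\to0$. On a given side, more than half of the blocks fail with limiting probability at most $2e_K$. Therefore

$$\limsup_{N,N'}\mathbb E\|\Gamma_N-\Gamma'_{N'}\|\le4e_K+2\{1-(c_K/C_K)^2\}^{m/2}.$$

Let $m\to\infty$ and then $K\to\infty$. □

PROOF OF THEOREM 3.1. (i) We first show that

$$\mathbb E\Gamma_\kappa^R\{|X(r)|>2K\}\le Ce^{-cK^2},\qquad K\ge1,\ |r|\le R,\tag{16}$$

uniformly in $R$ and in $\kappa$ in compact subsets of $(0,\infty)$. The reflection $f(r)\mapsto-f(-r)$, $W(r)\mapsto W(-r)$ preserves the model, so it suffices to treat $X(r)>2K$. This event is empty if $r-K<-R$.

Otherwise move the origin to the point $(r-K,-(r-K))$. Apply Lemma A.1 with $N=1$, $h=\varepsilon=K$ and $\ell=\ell^W+J\log\kappa$. For a pair,

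$$\ell^W(f)-\ell^W(f')\le\int(f-f')\,dW-\frac D2\int(f-f').$$

The subtracted term is at least $V/112$. The first term is at most $CD$ times the oscillation of $W$ on $[0,16H]$. So (12) holds with the required probability, and (16) follows.

By (16) and $(\star)$, the sequence $\Gamma_{\kappa_N}^{R_N}$ is admissible whenever $\kappa_N\to\kappa$ and $R_N\to\infty$. Lemma A.3 shows that $\Gamma_\kappa^R$ is Cauchy in expected total variation on each bounded interval. Its limit $\Gamma_\kappa$ is a function of $W$ and is the limit of every admissible sequence. It inherits (16), the absolute continuity of the law of $f(0)$, and the property that its conditional laws on intervals are bridges.

Given $v<v'$, (16) shows that almost surely the event $\{f(-R)>v',\ f(R)<v\}$ has positive $\Gamma_\kappa$-probability for some integer $R\ge2$. The bridge gives positive mass to paths with one jump in $(-R,-1)$, one in $(1,R)$, and an intermediate level in $(v,v')$. Hence

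$$\Gamma_\kappa\{v<f<v'\text{ on }[-1,1]\}>0\quad\text{almost surely}.\tag{17}$$

This proves (i).

(ii) Put $h_N=\varepsilon_N/|\lambda_0'(t)|$, so that $Ny(t)h_N\varepsilon_N^2=\lambda_0(t)$. We show that the posterior laws of

$$f(r)=\{\lambda(t+h_Nr)-\lambda_0(t)\}/\varepsilon_N$$

form an admissible sequence. Apply the extended form of (8) at $t+h_Nr$, with $h=Kh_N$ and $\varepsilon=K\varepsilon_N$. Together with Lemma A.2, it gives

$$\limsup_N\mathbb E\Pi_N\{|X(r)|>3K\}\le Ce^{-cK^3}$$

for every $r$, which is (b).

For (a), define

$$\zeta_N(r)=\frac{\varepsilon_N}{\lambda_0(t)}\int_t^{t+h_Nr}\{dn-\lambda_0(t)Y\,ds\},\qquad\bar n_N(r)=\frac{\varepsilon_N^2}{\lambda_0(t)^2}\{n(t+h_Nr)-n(t)\}.$$

We have $Y/N\to y$ uniformly. The martingale central limit theorem ([1], Theorem II.5.1) then gives $\zeta_N(r)\to W(r)-r^2/2$ in distribution and $\bar n_N(r)\to r$ in probability, locally uniformly. Use Skorohod's representation, and draw the data from their conditional law given $\zeta_N$. We may then assume that both convergences hold in probability.

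Fix $I=[-R,R]$ and a bound on $|f|$. The corresponding time window contains $O_P(Nh_N)$ failures, and $Nh_N\varepsilon_N^3\to0$. By Taylor's formula, up to terms free of $f$, the part of (3) from this window is

$$\int_If\,d\zeta_N-\frac12\int_If^2\,d\bar n_N+o_P(1)=\ell_I^W(f)+o_P(1).$$

The errors are uniform, because $f$ and $f^2$ have uniformly bounded variation.

Condition on the path outside the window, including its end values. By (b) and Lemma A.2, we may restrict attention to bounded end values, at most $\sqrt N$ outside jumps, and $\Lambda(t-h_NR)=\Lambda_0(t)+o(1)$. After rescaling, each jump in the window has weight $N\omega h_N\varepsilon_N^2\,z\,du\,dx$. By (C2), $N\omega h_N\varepsilon_N^2=\kappa+o_P(1)$ uniformly. By (6), the logarithm of the product of the later weights varies by $O(\sqrt Nh_N\varepsilon_N)=o(1)$ as the path in the window varies. Now $(\star)$ gives (a), and Lemma A.3 gives the convergence.

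When $\omega=\omega(u)$, Corollary 2.1 with $h=h_N$ supplies the uniform integrability needed for the posterior mean. □

PROOF OF THEOREM 3.2(i). Symmetry follows from the reflection used for (16).

Let $\kappa_N\to\kappa$. Choose $R_N\to\infty$ so that $\Gamma_{\kappa_N}^{R_N}$ is within $1/N$ of $\Gamma_{\kappa_N}$ in expected total variation on $[-1,1]$. This sequence is admissible, so $U_{\kappa_N}\to U_\kappa$ in probability. Continuity of $G_\kappa(\gamma)$ follows once atoms are excluded.

Put $k(r)=\min(r_+,1)$ and $S=\int_0^1f$. Replacing $W$ by $W+sk$ tilts $\Gamma_\kappa^R$ by $e^{sS}$. By the Cameron–Martin theorem, the laws of $W$ and $W+sk$ are equivalent. By (16), $e^{sS}$ is uniformly integrable. Letting $R\to\infty$, we obtain for each $s$, almost surely,

$$U_\kappa(W+sk)=\frac{\int\mathbb I(f(0)\le0)\,e^{sS}\,d\Gamma_\kappa}{\int e^{sS}\,d\Gamma_\kappa}.$$

The right side is real analytic in $s$, and it is positive by (17). It tends to zero as $s\to\infty$, because $f(0)\le0$ implies $S\le0$, while $\Gamma_\kappa\{S>0\}>0$ by (17). So it takes any given value $u$ at only countably many $s$. By Fubini's theorem, $\Pr\{U_\kappa(W+sk)=u\}=0$ for almost every $s$. Equivalence of the laws gives $\Pr\{U_\kappa=u\}=0$. □

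The remaining parts use two more facts.

*Averaging.* If $R_N-|r_N|\to\infty$, then $\Gamma_\kappa^{R_N}$, recentered at $(r_N,-r_N)$, has the distribution of an admissible sequence. Consequently the law of $X(r)$ under $\mathbb E\Gamma_\kappa$ does not depend on $r$. Moreover, by (16), the averages over $r\in[-R,R]$ of the expected probabilities, second moments and variances of $X(r)$ under $\Gamma_\kappa^R$ converge to the corresponding expectations for $Q_\kappa$.

*Interpolation.* On an interval of length $l\ge1$ we can write $W=W_1+W_2$, where $W_1$ is piecewise linear, $W_2$ vanishes at both ends, $|W_2|\le1$ and $\mathbb E\int(W_1')^2\le Cl$. To see this, cut the interval into blocks of length between $1$ and $2$. Divide each block into the smallest number $k$ of equal cells on which $W$ oscillates by at most $1$, and interpolate linearly. Then $|W_1'|\le k$ and $\Pr\{k>i\}\le Cie^{-ci}$. In particular,

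$$\int X\,dW=\int XW_1'\,dr-\int W_2\,dX.\tag{18}$$

Write $\langle\cdot\rangle$ for expectation under $\Gamma_\kappa^R$, and $Z(\kappa)$ for its normalizing constant. Let $Z^+(\kappa)$ be the same integral with the factor $1/2$ in (9) replaced by $1/4$.

PROOF OF THEOREM 3.2(ii). *Rescaling.* Put $\theta=(2\kappa)^{1/3}$. Let $P_\kappa$ be the law of downward jumps with intensity $\kappa ze^{-\theta z}\,dz\,du$. On $[-R,R]$,

$$\nu_\kappa=e^{\theta R}\,e^{\theta(x_0-x_J)}\,dx_0\otimes P_\kappa.\tag{19}$$

Under $P_\kappa$, $X$ is a centered Lévy process with variance $\sigma^2=3/\theta$ per unit time. Set

$$\widetilde X(s)=\sigma^{-1/2}X(s/\sigma),\qquad\widetilde W(s)=\sigma^{1/2}W(s/\sigma).$$

This leaves the form of (9) unchanged. With $\vartheta=\theta\sigma^{1/2}\to\infty$, the process $\widetilde X$ has Laplace exponent

$$\psi(p)=\frac{\vartheta^2}6\Big\{\Big(1+\frac p\vartheta\Big)^{-2}-1+\frac{2p}\vartheta\Big\}\longrightarrow\frac{p^2}2.$$

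In particular, it converges weakly to Brownian motion.

*A moment bound.* Take $\kappa$ large. Apply (18) in the new coordinates to get

$$\int X\,dW-\frac14\int X^2\le\int(\widetilde W_1')^2-\int\widetilde W_2\,d\widetilde X.$$

The $P_\kappa$-expectation of $\exp(-\int\widetilde W_2\,d\widetilde X)$ is $\exp\int\psi(-\widetilde W_2)\le e^{C\sigma R}$. Since $x_0-x_J\le2R$, (19) yields, for $2\sigma R\ge1$,

$$\mathbb E\log Z^+(\kappa)\le3\theta R+\log(2R)+C\sigma R.\tag{20}$$

For any nonrandom set $\mathcal S$ of allowed paths, Jensen's inequality gives

$$\mathbb E\log Z(\kappa)\ge\log\nu_\kappa(\mathcal S)-\frac12\sup_{\mathcal S}\int X^2.\tag{21}$$

Let $2\sigma R$ be an integer. Take the paths for which $\widetilde X$ starts in $(-1/2,0)$, stays in $[-1,1]$ and ends in $(0,1/2)$. Their levels lie in $(-R,R)$, and $x_0-x_J\ge2R-\sigma^{1/2}$. From any point of $[-1/2,1/2]$, the process stays in $[-1,1]$ for unit time and ends in $(0,1/2)$ with probability bounded below, uniformly in large $\kappa$. This follows from the weak convergence. So (19) and (21) give

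$$\mathbb E\log Z(\kappa)\ge3\theta R-C\sigma R-C_\kappa.$$

Jensen's inequality also gives $\frac14\langle\int X^2\rangle\le\log\{Z^+(\kappa)/Z(\kappa)\}$. Divide by $2R$ and let $R\to\infty$. By averaging,

$$\mathbb E\int X(r)^2\,d\Gamma_\kappa\le C\sigma\quad\text{for every }r.\tag{22}$$

Since $\sigma$ is a constant multiple of $\kappa^{-1/6}$, this proves the claim about $m_\kappa$.

*Convergence of bridges.* Use the same Brownian motion $\widetilde W$ for all $\kappa$, fix its path, and work on a fixed interval $[-R,R]$ in the new time scale. By (19) and integration by parts, the bridge is a bridge of the Lévy process $\widetilde X$, reweighted by

$$\exp\Big(-\int\widetilde W\,d\widetilde X\Big)\exp\Big(-\frac12\int\widetilde X^2\Big).$$

Absorb the first factor into the law of the unconditioned process. The result has independent increments, with Laplace exponent $\psi(p-\widetilde W(s))-\psi(-\widetilde W(s))$ at time $s$. It converges weakly to Brownian motion with drift $-\widetilde W(s)$.

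Its increments satisfy a local limit theorem. Over a fixed subinterval, the law of the increment has one atom, of mass $e^{-\Theta}$, where

$$\Theta=\frac{\vartheta^2}6\int(1-\widetilde W/\vartheta)^{-2}\,ds\asymp\vartheta^2.$$

Once $|\widetilde W|\le\vartheta/2$, the Fourier transform of the remaining part at $\xi$ has modulus at most

$$e^{-\Theta}\big(e^{\Theta/(1+v)}-1\big),\qquad v=\xi^2/(4\vartheta^2).$$

For $v\le1$ this is at most $e^{-c\xi^2}$. Its integral over $v>1$ is at most $C\vartheta\Theta e^{-\Theta/2}\to0$. By Fourier inversion, the densities converge uniformly to the Gaussian density.

Along any convergent sequence of end values, the finite-dimensional laws of the conditioned process therefore converge. Apart from an event of vanishing probability due to the atom, its restriction to $[-R,R/2]$ has a bounded density with respect to the unconditioned process. The same holds on $[-R/2,R]$ after time reversal. Hence the conditioned processes are tight and converge weakly. The second factor above is bounded and continuous.

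It follows that the bridge probability of $\{\widetilde X(0)\le0\}$ converges, uniformly over bounded end values $(x,x')$, to its value for a Brownian bridge reweighted by $\exp(\int\widetilde X\,d\widetilde W-\frac12\int\widetilde X^2)$. That law is Gaussian, with covariance the Dirichlet Green function of $1-d^2/ds^2$. Under it, $\widetilde X(0)$ has variance $\frac12\tanh R$ and mean

$$\frac{x+x'}{2\cosh R}+\int_{-R}^R\frac{\sinh(R-|s|)}{2\cosh R}\,d\widetilde W(s).$$

As $R\to\infty$, these converge in probability to $1/2$ and $m=\frac12\int e^{-|s|}\,d\widetilde W(s)$, uniformly over bounded $(x,x')$.

By (22), the end values $\widetilde X(\pm R)$ are tight uniformly in $R$ and large $\kappa$. Let $\kappa\to\infty$, then $R\to\infty$, and finally let the bound on the end values grow. We obtain $U_\kappa\to\Phi(-\sqrt2\,m)$ in probability. Since $m\sim N(0,1/4)$, the stated limit of $G_\kappa(\gamma)$ follows. □

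PROOF OF THEOREM 3.2(iii). Put $L=\log(1/\kappa)$ and $l=L^{1/3}\ge4$. Let $2R$ be a large multiple of $l$, and cut $[-R,R]$ into pieces of length $l$. Consider staircases with one jump within $1/2$ of each interior division point, and with levels within $1/2$ of the negatives of the midpoints. They have $\nu_\kappa$-mass at least $\kappa^{2R/l}$ and satisfy $|X|\le l$. By (21),

$$\mathbb E\log Z(\kappa)\ge-3RL^{2/3}.$$

Fix $\kappa_1\ge1$ for which (20) holds. Jensen's inequality gives

$$\Big\langle LJ+\frac14\int X^2\Big\rangle\le\log\{Z^+(\kappa_1)/Z(\kappa)\}.$$

Therefore

$$\mathbb E\langle J\rangle\le CRL^{-1/3},\qquad\mathbb E\Big\langle\int X^2\Big\rangle\le CRL^{2/3}.$$

Between jumps $X$ has slope one, so it spends time at most $2b(J+1)$ in $[-b,b]$. By averaging,

$$\mathbb EQ_\kappa[-b,b]\le CbL^{-1/3}.\tag{23}$$

The variation of $X$ is at most $4R$. Gaussian integration by parts, (18) and the Cauchy–Schwarz inequality give

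$$\mathbb E\int\big\{\langle X(r)^2\rangle-\langle X(r)\rangle^2\big\}\,dr=\mathbb E\Big\langle\int X\,dW\Big\rangle\le CRL^{1/3}.$$

So the variance $v_\kappa$ of $Q_\kappa$ satisfies $\mathbb Ev_\kappa\le CL^{1/3}$.

If $\gamma/2\le U_\kappa\le1-\gamma/2$, Chebyshev's inequality gives $m_\kappa^2\le2v_\kappa/\gamma$. Then $Q_\kappa[-b,b]\ge1/2$ unless $(1+2/\gamma)v_\kappa>b^2/2$. Take $b=L^{1/4}$. By (23) and Markov's inequality,

$$G_\kappa(\gamma)\le CL^{-1/12}+C_\gamma L^{-1/6}\to0.\qquad\square$$

## REFERENCES

[1] Andersen, P. K., Borgan, Ø., Gill, R. D. and Keiding, N. (1993). *Statistical Models Based on Counting Processes.* Springer, New York.

[2] Arjas, E. and Gasbarra, D. (1994). Nonparametric Bayesian inference from right censored survival data, using the Gibbs sampler. *Statist. Sinica* **4** 505–524.

[3] Banerjee, M. (2008). Estimating monotone, unimodal and U-shaped failure rates using asymptotic pivots. *Statist. Sinica* **18** 467–492.

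[4] Brix, A. (1999). Generalized gamma measures and shot-noise Cox processes. *Adv. in Appl. Probab.* **31** 929–953.

[5] Cator, E. (2011). Adaptivity and optimality of the monotone least-squares estimator. *Bernoulli* **17** 714–735.

[6] Chakraborty, M. and Ghosal, S. (2021). Coverage of credible intervals in nonparametric monotone regression. *Ann. Statist.* **49** 1011–1028.

[7] Chakraborty, M. and Ghosal, S. (2022). Rates and coverage for monotone densities using projection-posterior. *Bernoulli* **28** 1093–1119.

[8] De Blasi, P., Peccati, G. and Prünster, I. (2009). Asymptotics for posterior hazards. *Ann. Statist.* **37** 1906–1945.

[9] Donnet, S., Rivoirard, V., Rousseau, J. and Scricciolo, C. (2017). Posterior concentration rates for counting processes with Aalen multiplicative intensities. *Bayesian Anal.* **12** 53–87.

[10] Drăgichi, L. and Ramamoorthi, R. V. (2003). Consistency of Dykstra–Laud priors. *Sankhyā* **65** 464–481.

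[11] Dykstra, R. L. and Laud, P. (1981). A Bayesian nonparametric approach to reliability. *Ann. Statist.* **9** 356–367.

[12] Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* **28** 500–531.

[13] Grenander, U. (1956). On the theory of mortality measurement. II. *Skand. Aktuarietidskr.* **39** 125–153.

[14] Groeneboom, P. and Jongbloed, G. (2023). Credible intervals and bootstrap confidence intervals in monotone regression. arXiv:2307.16168.

[15] Ho, M.-W. (2006). A Bayes method for a monotone hazard rate via **S**-paths. *Ann. Statist.* **34** 820–836.

[16] Huang, J. and Wellner, J. A. (1995). Estimation of a monotone density or monotone hazard under random censoring. *Scand. J. Statist.* **22** 3–33.

[17] James, L. F. (2005). Bayesian Poisson process partition calculus with an application to Bayesian Lévy moving averages. *Ann. Statist.* **33** 1771–1799.

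[18] Jongbloed, G., van der Meulen, F. and Pang, L. (2021). Bayesian estimation of a decreasing density. *Braz. J. Probab. Stat.* **35** 392–420.

[19] Knapik, B. T., van der Vaart, A. W. and van Zanten, J. H. (2011). Bayesian inverse problems with Gaussian priors. *Ann. Statist.* **39** 2626–2657.

[20] Lo, A. Y. and Weng, C.-S. (1989). On a class of Bayesian nonparametric estimates. II. Hazard rate estimates. *Ann. Inst. Statist. Math.* **41** 227–245.

[21] Martin, R. (2017). Empirical priors and posterior concentration rates for a monotone density. arXiv:1706.08567.

[22] Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* **43** 309–318.

[23] Prakasa Rao, B. L. S. (1970). Estimation for distributions with monotone failure rate. *Ann. Math. Statist.* **41** 507–519.

[24] Reiss, M. and Schmidt-Hieber, J. (2020). Nonparametric Bayesian analysis of the compound Poisson prior for support boundary recovery. *Ann. Statist.* **48** 1432–1451.

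[25] Salomond, J.-B. (2014). Concentration rate and consistency of the posterior distribution for selected priors under monotonicity constraints. *Electron. J. Stat.* **8** 1380–1404.

[26] van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. *Ann. Statist.* **23** 1779–1801.

[27] van den Berg, J. (1993). A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. *Comm. Math. Phys.* **152** 161–166.

[28] Wang, K. and Ghosal, S. (2023). Coverage of credible intervals in Bayesian multivariate isotonic regression. *Ann. Statist.* **51** 1376–1400.

[29] Welch, B. L. and Peers, H. W. (1963). On formulae for confidence points based on integrals of weighted likelihoods. *J. Roy. Statist. Soc. Ser. B* **25** 318–329.

[30] Zhang, C.-H. (2002). Risk bounds in isotonic regression. *Ann. Statist.* **30** 528–555.
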